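# A Short Proof that the Wholeness Axiom WA₀ is Consistent with V=HOD

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short proof of Hamkins's theorem that $\mathrm{WA}_0$ and $\mathrm{WA}_0+V{=}\mathrm{HOD}$ are equiconsistent over ZFC. It uses one set forcing, an iteration with full support, and one master condition, below which every condition extends its own image under the embedding. The GCH plays no part.

Kunen [Kun71] showed that there is no nontrivial elementary embedding of the universe into itself, provided the axioms of ZFC may mention the embedding. Corazza's Wholeness Axioms [Cor00a] keep the embedding and give up Replacement for the formulas that mention it. One assumes ZFC in the language $\{\in\}$ and adds a unary function symbol $j$. In the notation of Hamkins [Ham01], the axiom $\mathrm{WA}_n$, for $0\le n\le\infty$, makes three demands:

1. $j$ is elementary: $\varphi(x)\leftrightarrow\varphi(j(x))$ for each formula $\varphi$ not mentioning $j$.
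2. Separation holds for the $\Sigma_n$ formulas of $\{\in,j\}$, and for all its formulas when $n=\infty$.
3. $j$ is not the identity.

Already under $\mathrm{WA}_0$ the embedding is *amenable*: each restriction $j\restriction a$ is a set, being a $\Sigma_0$-definable subset of $a\times j(a)$. Definitions and inductions that use $j$ only on a fixed set can therefore be carried out in ZFC. In particular, the usual arguments show that $j$ has a critical point $\kappa$, that $j$ fixes $V_\kappa$ pointwise, and that $\kappa$ is measurable. So for each standard $i$, the cardinal $\kappa_i=j^i(\kappa)$ is an inaccessible limit of inaccessibles.

The first model of a Wholeness Axiom with $V{=}\mathrm{HOD}$ was built by Corazza [Cor00b] from an $\mathrm{I}_1$ embedding. He later weakened the hypothesis.

**Theorem** (Corazza [Cor07]). *If the existence of an $\mathrm{I}_3$ embedding is consistent, then so is $\mathrm{ZFC}+\mathrm{WA}_\infty+V{=}\mathrm{HOD}$.*

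Hamkins [Ham01] showed that for $\mathrm{WA}_0$ the consistency of the axiom itself is enough. He builds an infinite tower of reverse Easton extensions, finding in each a master condition for the next, and takes the union of an elementary chain. He does this twice, first to obtain the GCH and then to code sets into the continuum function on blocks of consecutive cardinals.

The proof below keeps his plan of coding, lifting and taking the union of a chain, but needs much less to carry it out. Each bit is coded by one Cohen forcing at an isolated inaccessible, which removes the GCH preparation and the control of the continuum function on blocks. Compactness removes the tower of extensions. The main point is the use of full support. Any sequence of names for conditions is then a condition, so the master condition can be written down in the ground model by one formula and verified by one induction.

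Several ingredients are borrowed. Coding into the continuum function is due to McAloon [McA71], and master conditions to Silver. Ground-model master conditions for reverse Easton iterations, assembled block by block along the critical sequence, are familiar from work on rank-into-rank embeddings [Ham94], [Cor07]. Lottery sums appear in [Ham00], and Brooke-Taylor [BT09] forces $V{=}\mathrm{HOD}$ over a model of the GCH by iterating sums of two posets, one sum for each bit. Cutting down a nonstandard model is a standard device.

**Main Theorem** (Hamkins). *If $\mathrm{ZFC}+\mathrm{WA}_0$ has a model, then so does $\mathrm{ZFC}+\mathrm{WA}_0+V{=}\mathrm{HOD}$.*

**Proof:** It suffices to find, for each natural number $n$, a model of ZFC satisfying the following statement.

> $(S_n)$ There are limit ordinals $\theta<\lambda$ and an elementary embedding $k:V_\theta\to V_\lambda$ with critical point $\kappa$, such that $V_\kappa\models\mathrm{ZFC}+V{=}\mathrm{HOD}$ and $\kappa,k(\kappa),\dots,k^n(\kappa)$ are all below $\theta$.

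For then compactness gives a model $N$ of ZFC in which a single $k$ works for all standard $n$. Let $M_i=(V_{k^i(\kappa)})^N$ for standard $i$, and let $M=\bigcup_i M_i$. Since $k(M_i)=M_{i+1}$, the map $k$ embeds $M_i$ elementarily into $M_{i+1}$. On $M_0$ it is the identity, so $M_0\prec M_1$, and applying $k$ repeatedly gives
$$M_0\prec M_1\prec M_2\prec\cdots\prec M.$$
Hence $M\models\mathrm{ZFC}+V{=}\mathrm{HOD}$, and $k\restriction M$ is an elementary embedding of $M$ into itself that moves $\kappa$. A $\Sigma_0$ formula about $\in$ and $k$ means the same in $M$ as in $N$, where $k$ is a set, and $M$ contains all the subsets in $N$ of each of its elements. So $\Sigma_0$-Separation holds, and $\langle M,\in,k\restriction M\rangle$ is the desired model.

Now fix $n$ and a countable model $\langle V,\in,j\rangle$ of $\mathrm{ZFC}+\mathrm{WA}_0$. As usual in forcing, it need not be well-founded. Put $\theta=\kappa_{n+1}$ and $\lambda=j(\theta)$. Note that $j(\beta)>\beta$ whenever $\kappa\le\beta<\lambda$, since $\kappa_i\le\beta<\kappa_{i+1}$ implies $j(\beta)\ge\kappa_{i+1}$. I will force $(S_n)$ over $V$.

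For inaccessible $\delta$, let $\mathbb Q(\delta)$ be the lottery sum of $\mathrm{Add}(\delta^+,1)$ and $\mathrm{Add}(\delta,\delta^{++})$, that is, disjoint copies of these two Cohen posets under a common top. The first summand forces $2^\delta=\delta^+$. The second is $\delta^+$-c.c. and forces $2^\delta>\delta^+$. The sum is ${<}\delta$-directed closed, because each summand is and no directed set meets both.

Let $\delta_\alpha$ be the least inaccessible above $\sup_{\beta<\alpha}\delta_\beta$, and let $\mathbb P_\alpha$ be the full-support iteration of length $\alpha$ that forces with $\mathbb Q(\delta_\beta)$ at stage $\beta$. Thus a condition is a sequence $p$ of length $\alpha$ in which each $p(\beta)$ is a $\mathbb P_\beta$-name for an element of $\mathbb Q(\delta_\beta)$, and $r\le p$ means that $r\restriction\beta\Vdash r(\beta)\le p(\beta)$ for all $\beta<\alpha$. Among equivalent names, use only those of least rank. By induction $\mathbb P_\alpha\in V_{\delta_\alpha}$, so $\delta_\alpha$ is still inaccessible when its stage arrives. Since $\delta_\alpha<\kappa_i$ for $\alpha<\kappa_i$, the iteration is defined up to every $\kappa_i$. Its definition has no parameters, so $j(\mathbb P_\alpha)=\mathbb P_{j(\alpha)}$.

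Let $G\subseteq\mathbb P_\lambda$ be generic, with restrictions $G_\alpha\subseteq\mathbb P_\alpha$. I use the basic closure property of full-support iterations ([Bau83, §5], [Cum10, §7]): if $\delta>|\mathbb P_\alpha|$ is regular and all iterands from stage $\alpha$ on are forced to be ${<}\delta$-closed, then those stages add no sequences of ordinals of length less than $\delta$. So for $\alpha<\lambda$,
$$\text{every sequence of ordinals in $V[G]$ of length less than $\delta_\alpha$ lies in $V[G_\alpha]$.}\tag{1}$$
Hence $\delta_\alpha$ remains inaccessible in $V[G]$, and $V[G]$ and $V[G_\alpha]$ have the same sets of rank below $\delta_\alpha$. As forcing creates no inaccessibles, the recursion defining $\langle\delta_\alpha\mid\alpha<\lambda\rangle$ gives the same sequence in $V[G]$ as in $V$. And by (1) for $\alpha+1$, the equation $2^{\delta_\alpha}=\delta_\alpha^+$ holds in $V[G]$ exactly when $G$ chose the first summand at stage $\alpha$.

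Next I give a condition $c\in\mathbb P_\kappa$ that does the coding. There are $\kappa$ many pairs $\langle\mu,\tau\rangle$ with $\mu<\kappa$ and $\tau\in V_\kappa$ a $\mathbb P_\mu$-name. Assign to each pair its own infinite cardinal $\alpha$ with $\mu<\alpha<\kappa$, so that the intervals $[\alpha,\alpha+\mu)$ are disjoint. For $\xi<\mu$, let $c(\alpha+\xi)$ name the top of the first summand if $\xi\in\tau^{G_\mu}$, and the top of the second if not. Let $c$ be trivial elsewhere.

Suppose that $c\in G_\kappa$. By (1), every sequence of ordinals in $V[G]$ of length $\mu<\kappa$ is already added by the small forcing $\mathbb P_\mu\in V_\kappa$. So $\kappa$ remains inaccessible, and each $x\subseteq\mu$ in $V[G]$ is $\tau^{G_\mu}$ for one of our pairs. Then
$$x=\{\,\xi<\mu\mid 2^{\delta_{\alpha+\xi}}=\delta_{\alpha+\xi}^+\,\},$$
which defines $x$ in $V_\kappa^{V[G]}$ from the ordinals $\alpha$ and $\mu$. Since every set is coded by a set of ordinals, $V_\kappa^{V[G]}\models\mathrm{ZFC}+V{=}\mathrm{HOD}$.

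It remains to lift $j$, and for this I extend $c$ to a master condition $q\in\mathbb P_\lambda$. If $\kappa\le\beta<\lambda$ and $p\in\mathbb P_\beta$, then $j(p)$ has length $j(\beta)>\beta$, so it has a coordinate $j(p)(\beta)$, which is a $\mathbb P_\beta$-name. Let $q(\beta)$ name a lower bound in $\mathbb Q(\delta_\beta)$ for
$$D_\beta=\{\,j(p)(\beta)^{G_\beta}\mid p\in G_\beta\,\}$$
if there is one, and the top otherwise. By amenability, $q$ can be chosen in $V$. I claim that for all $\beta\le\lambda$ and $r\in\mathbb P_\beta$,
$$r\le q\restriction\beta\quad\text{implies}\quad r\le j(r)\restriction\beta.\tag{2}$$

The proof is by induction on $\beta$, which is legitimate because only a set-sized piece of $j$ is involved. For $\beta\le\kappa$ we have $j(r)\restriction\beta=r$, since the coordinates of $r$ lie in $V_\kappa$. Limit steps are immediate, since the order is defined coordinatewise and $j(r)\restriction\alpha=j(r\restriction\alpha)\restriction\alpha$.

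So assume (2) at $\beta$, where $\kappa\le\beta<\lambda$. Let $r\le q\restriction(\beta+1)$ and $s=r\restriction\beta$. As $j(\beta)>\beta$, the conditions $j(r)$ and $j(s)$ agree up to and including coordinate $\beta$. We already know that $s\le j(s)\restriction\beta$, so we need only show that $s\Vdash r(\beta)\le j(s)(\beta)$.

Let $H\subseteq\mathbb P_\beta$ be any generic filter containing $s$, and evaluate $D_\beta$ and all names by $H$. Each $p\in H$ has an extension $t\in H$ below $q\restriction\beta$, and $t\le j(t)\restriction\beta\le j(p)\restriction\beta$ by (2). Thus $j(p)\restriction\beta\in H$ for every $p\in H$. It follows that the map $p\mapsto j(p)(\beta)^H$ preserves order on $H$, for if $p'\le p$, then $j(p')\restriction\beta$ forces $j(p')(\beta)\le j(p)(\beta)$. Its range $D_\beta$ is therefore directed, and has size at most $|\mathbb P_\beta|<\delta_\beta$. So $D_\beta$ has a lower bound, and $q(\beta)$ names one. Since $s\in H$, we get $r(\beta)^H\le q(\beta)^H\le j(s)(\beta)^H$. This proves (2).

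Finally, take $G$ to contain $q$. Given $p\in G_\theta$, choose $r\in G$ with $r\le q$ and $r\restriction\theta\le p$. By (2),
$$r\le j(r)\restriction\lambda=j(r\restriction\theta)\le j(p),$$
so $j(p)\in G$. Thus $j$ maps $G_\theta$ into the generic filter $G\subseteq j(\mathbb P_\theta)$. By Silver's lifting criterion [Cum10, §9], this ensures that $\tau^{G_\theta}\mapsto j(\tau)^G$ is an elementary embedding $V[G_\theta]\to V[G]$ extending $j$. These two models have the same $V_\theta$ by (1), so the lift restricts to an elementary embedding
$$k:V_\theta^{V[G]}\to V_\lambda^{V[G]}.$$
This $k$ belongs to $V[G]$, being computed from $G$ and the restriction of $j$ to a set of names. It agrees with $j$ on ordinals, so its critical point is $\kappa$, and $k^i(\kappa)=\kappa_i<\theta$ for $i\le n$. Since $c\in G_\kappa$, the statement $(S_n)$ holds in $V[G]$. ∎

The particular posets mattered only for the coding. The argument for (2) applies to any full-support iteration, defined without parameters, in which $\mathbb P_\beta\in V_\kappa$ for $\beta<\kappa$ and the stage $\beta$ forcing is always ${\le}|\mathbb P_\beta|$-directed closed. It also allows any condition of $\mathbb P_\kappa$ in place of $c$.

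Hamkins deduced from his construction that $\mathrm{WA}_0$ does not imply $\mathrm{WA}_1$, by hiding a new real in the tower of generic filters. Here that conclusion can be read off from the model $M$. The formula involved is the usual definition of the critical sequence, whose dependence on induction is studied in [Cor06].

**Corollary** (Hamkins). *If $\mathrm{ZFC}+\mathrm{WA}_0$ is consistent, then it does not prove $\mathrm{WA}_1$, even with $V{=}\mathrm{HOD}$ added.*

**Proof:** In the compactness argument, take $N$ to have nonstandard natural numbers. In $M$, consider the $\Sigma_1$ property of $m\in\omega$ that there is a sequence $\langle x_0,\dots,x_m\rangle$ with $x_0=\kappa$ and $x_{i+1}=k(x_i)$ for all $i<m$. Every standard $m$ has this property. A witness for a nonstandard $m$ would belong to some $M_i$ and yet have $k^i(\kappa)\notin M_i$ among its terms, which is impossible. So the property defines the standard numbers, which do not form a set in $M$, and $\Sigma_1$-Separation fails. ∎

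Jeon [Jeo25] has since proved more, namely that $\mathrm{ZFC}+\mathrm{WA}_{n+1}$ implies the consistency of $\mathrm{ZFC}+\mathrm{WA}_n$. The argument given here does not address Hamkins's question whether the Main Theorem holds for $\mathrm{WA}_n$ when $n\ge1$.
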